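\documentclass[12pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\m}{\mathbf{m}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cm}{cm}
\DeclareMathOperator{\re}{Re}

\title[Optimal stability]{Optimal stability of the contractive inequality between Dirichlet and Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
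For every $p>2$, we show that the deficit in the sharp inequality between a weighted Dirichlet space and $H^p$ is at least $\frac12-\frac1p$ times the squared distance to the extremal functions, and that this constant is optimal. We also extend the contractive inequality to a large class of bounded symmetric domains and obtain a sharp remainder term for the Riesz projection.
\end{abstract}

\maketitle

\section{Introduction}

We write $\D$ for the unit disk and $\T$ for the unit circle, and $dA$ and $dm$ for their normalized Lebesgue measures. Functions in the \emph{Hardy space} $H^p$ are identified with their boundary values, and $\|\cdot\|_p$ is the norm of $L^p(\T)$. Define $c_\beta(n)$ by $(1-z)^{-\beta}=\sum_{n\geq0}c_\beta(n)z^n$. For $f(z)=\sum_{n\ge0}a_nz^n$ and $\beta,\nu>0$, set
\[
\|f\|_{D_\beta}^2:=\sum_{n=0}^\infty c_\beta(n)|a_n|^2,\qquad
\|f\|_{\h_\nu}^2:=\sum_{n=0}^\infty\frac{|a_n|^2}{c_\nu(n)}.
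\]
The Hilbert space $\h_\nu$ is a weighted Bergman space if $\nu>1$ and a \emph{weighted Dirichlet space} if $\nu<1$. Its normalized reproducing kernels are
\[
k_w(z):=\frac{(1-|w|^2)^{\nu/2}}{(1-\overline wz)^\nu},\qquad w\in\D.
\]
Let $\M:=\{Ck_w: C\in\C,\ w\in\D\}$. Then
\[
\dist(f,\M)^2=\|f\|_{\h_\nu}^2-S(f),\qquad S(f):=\max_{w\in\D}|f(w)|^2(1-|w|^2)^\nu .
\]

Building on a theorem of Kulikov \cite{Kulikov}, Llinares proved the following conjecture of Brevig, Ortega-Cerd\`a, Seip and Zhao \cite{BOSZ}.

\begin{thmA}[\cite{Llinares}]\label{ThmA}
If $p>2$, then $\|f\|_p\le\|f\|_{D_{p/2}}$ for every $f\in D_{p/2}$.
\end{thmA}

Since $(k+\frac p2)(k+\frac2p)\ge(k+1)^2$, we have $c_{p/2}(n)c_{2/p}(n)\geq1$, so the next result is stronger. It is due to Llinares as well, and it is part of the general chain of inequalities of Brevig, Kulikov, Seip and Zlotnikov \cite[Theorem 1.3]{BKSZ}.

\begin{thmA}\label{ThmB}
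If $p>2$ and $\nu=2/p$, then $\|f\|_p\le\|f\|_{\h_\nu}$ for every $f\in\h_\nu$, with equality exactly when $f\in\M$.
\end{thmA}

None of the weights $1/c_\nu(n)$ can be lowered here, because equality holds for every $k_w$. What remains is to find the largest constant $c$ such that
\begin{equation}\label{Stability}
\|f\|_{\h_\nu}^2-\|f\|_p^2\ \geq\ c\,\dist(f,\M)^2,\qquad f\in\h_\nu .
\end{equation}
Estimates of this form originate in the work of Bianchi and Egnell \cite{BE} on the Sobolev inequality. There, K\"onig \cite{Konig1} showed that in dimension at least two the best constant is strictly smaller than the one obtained by linearizing at an extremal function. In dimension one he found evidence that the two agree \cite{Konig2}. For Fock and Bergman spaces, stability estimates with the optimal exponent, but without optimal constants, are proved in \cite{FNT, GKMR}. The closest sharp results known to us concern the limit $p\to\infty$, in which Theorem \ref{ThmB} becomes the Lebedev--Milin inequality. These are the improvement of that inequality by a factor $\frac12$ under a moment condition \cite{OPS, Widom}, and the recent extension to CR spheres by Chen and Lu \cite{ChenLu}, who deduce stability with constant $\frac12$.

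Our main result is that the best constant in \eqref{Stability} is $c=\frac12-\frac1p$ for every $p>2$. We prove it in Section \ref{SecMain}. Section \ref{SecDomains} extends Theorem \ref{ThmB} to several variables, and Section \ref{SecRiesz} deals with the Riesz projection.

\section{The optimal constant}\label{SecMain}

In this section and in Section \ref{SecRiesz} we fix $p>2$ and put
\[
\nu:=\frac2p,\qquad q:=\frac{p}{p-2}=\frac1{1-\nu},\qquad \lambda:=\frac{1+\nu}2=\frac12+\frac1p .
\]

\begin{thm}\label{Main}
Every $f\in\h_\nu$ satisfies
\begin{equation}\label{MainDisp}
\|f\|_p^2+\Big(\frac12-\frac1p\Big)\dist(f,\M)^2\le\|f\|_{\h_\nu}^2 .
\end{equation}
Equality holds if and only if $f\in\M$, and the constant $\frac12-\frac1p$ cannot be increased.
\end{thm}

Inequality \eqref{MainDisp} says that $\|f\|_p^2\le\lambda\|f\|_{\h_\nu}^2+(1-\lambda)S(f)$. We will prove a stronger, weighted statement. Let $\W$ be the set of nonnegative $V\in L^q(\T)$ with $\|V\|_q=1$.

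\begin{thm}\label{Weighted}
For each $V\in\W$ there is a point $w\in\D$ such that
\[
\int_\T V|f|^2\,dm\le\lambda\|f\|_{\h_\nu}^2+(1-\lambda)|f(w)|^2(1-|w|^2)^\nu,\qquad f\in\h_\nu.
\]
\end{thm}

The proof is a min--max argument for a largest eigenvalue, and its core is the rigidity statement in Lemma \ref{Rigidity}.

Let $\varphi_w(z):=(z+w)/(1+\overline wz)$ and
\[
U_wf:=(f\circ\varphi_w)(\varphi_w')^{\nu/2},\qquad V^w:=(V\circ\varphi_w)|\varphi_w'|^{1-\nu}.
\]
The operator $U_w$ is an isometry of both $\h_\nu$ and $H^p$ \cite[Theorem 1.1]{BKSZ}, with inverse $U_{-w}$. Moreover $U_wf(0)=\langle f,k_w\rangle_{\h_\nu}$, the map $V\mapsto V^w$ preserves $\W$, and $\int V^w|U_wf|^2\,dm=\int V|f|^2\,dm$. We also recall that $k_w\to0$ weakly as $|w|\to1$.

For $\theta\in\{\lambda,1\}$ we consider the Hermitian form
\[
Q_\theta(f):=\theta\|f\|_{\h_\nu}^2+(1-\theta)|f(0)|^2=\sum_{k=0}^\infty\frac{|a_k|^2}{d_k},
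\]
where $d_0=1$ and $d_k=c_\nu(k)/\theta$ for $k\ge1$. Since $\theta>\nu$, the sequence $d_k$ decreases strictly to $0$. We denote the backward shift on $H^2$ by $L$.

\begin{lemma}\label{Ground}
Let $V\in\W$. The quotient $\int V|f|^2\,dm/Q_\theta(f)$ attains its maximum on $\h_\nu\setminus\{0\}$. The maximizer is unique up to a scalar factor and is an outer function.
\end{lemma}

\begin{proof}
By H\"older's inequality and Theorem \ref{ThmB}, the form $\int V|f|^2\,dm$ has norm at most $\|V\|_q$ on $\h_\nu$. It is compact for bounded $V$, because $d_k\to0$, and hence for all $V\in L^q$. Thus the maximizers are the top eigenvectors of a compact operator. None of them vanishes at $0$, since division by $z$ would increase the quotient. So the eigenspace has dimension one.

Write a maximizer as $f=If_0$, with $I$ inner and $f_0$ outer. Then $L^jf_0$ is the orthogonal projection of $\overline IL^jf$ onto $H^2$, so $\|L^jf_0\|_2\le\|L^jf\|_2$. As $Q_\theta(f)$ is a combination of the numbers $\|L^jf\|_2^2$ with positive coefficients, $Q_\theta(f_0)\le Q_\theta(f)$. Hence $f_0$ is a maximizer too, and $I$ is constant.
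\end{proof}

The next proof combines a Kazdan--Warner identity \cite{KW}, the derivative along dilations used in \cite{Llinares}, and a sum over backward shifts. I learned the use of such a sum from \cite{ChenLu}, where it is combined with a moment condition. Here that condition is replaced by the estimate \eqref{Gap}.

\begin{lemma}\label{Rigidity}
Let $\theta\in\{\lambda,1\}$, $C>0$ and $h\in\h_\nu\setminus\{0\}$. Suppose that
\begin{equation}\label{Toeplitz}
\int_\T|h|^{p-2}|f|^2\,dm\le C\,Q_\theta(f),\qquad f\in\h_\nu,
\end{equation}
with equality for $f=h$. If $\theta=1$, suppose also that $h'(0)=0$. Then $h$ is constant and $|h|^{p-2}=C$.
\end{lemma}

\begin{proof}
After rescaling $h$, we may take $C=1$. By Lemma \ref{Ground}, $h=\sum h_kz^k$ is outer. Let $F:=|h|^{p-2}h$ and let $F_k$ be its Fourier coefficients. Equality in \eqref{Toeplitz} gives $\int F\overline f\,dm=Q_\theta(h,f)$ for all $f\in\h_\nu$, that is,
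\begin{equation}\label{EL}
h_k=d_kF_k,\qquad k\ge0 .
\end{equation}
In particular $F_0\ne0$.

\emph{Step 1: regularity.} Let $u(z):=h(e^{it}z)$. It satisfies the same equation as $h$, so
\[
Q_\theta(u-h)\le(p-1)\int_\T\big(|h|^{p-2}+|u|^{p-2}\big)|u-h|^2\,dm .
\]
Split $|h|^{p-2}$ into a bounded function and a function of small $L^q$-norm. Theorem \ref{ThmB} then gives $Q_\theta(u-h)\le M\|u-h\|_2^2$ with $M$ independent of $t$. In other words,
\[
\sum_{k\ge0}\big(d_k^{-1}-M\big)|h_k|^2|e^{ikt}-1|^2\le0 .
\]
Since $d_k\to0$, dividing by $t^2$ and using Fatou's lemma shows that $\sum k^2|h_k|^2/d_k<\infty$. Thus $h'\in H^2$ and $h$ is bounded. We set
\[
G:=h^{p/2-1}\in H^\infty,\qquad g:=Gh=\sum_{k\ge0}g_kz^k .
\]
Then $\nu g'=Gh'\in H^2$ and $F=\overline Gg$. All the series below converge absolutely.

\emph{Step 2: $F_1=0$.} For $\theta=1$ this is assumed, so let $\theta=\lambda$. Comparing coefficients, we have $\langle g',g\rangle_{H^2}=\langle g,z^2g'+zg\rangle_{H^2}$. Multiplied by $\nu$, this reads
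\[
\int_\T h'\,\overline F\,dm=\int_\T F\,\overline{(z^2h'+\nu zh)}\,dm .
\]
By \eqref{EL}, we obtain
\[
\sum_{k\ge0}\big[(k+1)d_{k+1}-(k+\nu)d_k\big]F_{k+1}\overline{F_k}=0 .
\]
The bracket vanishes for $k\geq1$ and equals $\nu/\lambda-\nu\ne0$ for $k=0$. Hence $F_1=0$.

\emph{Step 3: an identity.} For $\chi\in H^2$, put $\chi^{(k)}:=\langle\chi,z^kG\rangle_{H^2}$. Inequality \eqref{Toeplitz} says that $\|Gf\|_2^2\le Q_\theta(f)$, so by duality
\[
B(\chi):=\|\chi\|_2^2-\sum_{k\ge0}d_k|\chi^{(k)}|^2\ge0 .
\]
Note that $(L\chi)^{(k)}=\chi^{(k+1)}$ and $g^{(k)}=F_k$. By \eqref{EL},
\[
\sum_{j\ge1}\|L^jg\|_2^2=\sum_{k\ge1}k|g_k|^2=\frac1\nu\int_\T zh'\,\overline F\,dm=\sum_{k\ge1}\frac{kd_k}\nu|F_k|^2 .
\]
From $c_\nu(0)+\dots+c_\nu(k-1)=kc_\nu(k)/\nu$ we get
\[
d_0+\dots+d_{k-1}=\frac{kd_k}{\nu}-\Big(\frac1\theta-1\Big),\qquad k\ge1.
\]
Therefore
\begin{equation}\label{Identity}
\sum_{j\ge1}B(L^jg)=\Big(\frac1\theta-1\Big)\sum_{k\ge1}|F_k|^2 .
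\end{equation}

\emph{Step 4: a lower bound.} If $\chi^{(0)}=0$, then $\|\chi\|_2\geq\|L\chi\|_2$ and $B(L\chi)\geq0$ imply
\[
B(\chi)\ge\sum_{k\ge1}(d_{k-1}-d_k)|\chi^{(k)}|^2 .
\]
We apply this to $\chi=L^jg-(F_j/F_0)g$. Since $B$ is nonnegative and $B(g)=\|h\|_p^p-Q_\theta(h)=0$, we have $B(\chi)=B(L^jg)$. Thus
\begin{equation}\label{Gap}
B(L^jg)\ge\sum_{k\ge1}(d_{k-1}-d_k)\Big|F_{j+k}-\frac{F_jF_k}{F_0}\Big|^2 .
\end{equation}
Now sum over $j\geq1$. As $F_1=0$, the terms with $k=1$ contribute $(1-\nu/\theta)\sum_{l\ge1}|F_l|^2$. This is already at least the right-hand side of \eqref{Identity}, because
\[
1-\frac\nu\theta\ge\frac1\theta-1\quad\Longleftrightarrow\quad\theta\ge\lambda .
\]
All the remaining terms must vanish, so $F_0F_{j+k}=F_jF_k$ for $j\ge1$ and $k\ge2$. Taking $j=1$ gives $F_l=0$ for $l\ge3$, and then $j=k=2$ gives $F_2=0$. By \eqref{EL}, $h$ is constant, and $|h|^p=Q_\theta(h)=|h|^2$.
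\end{proof}

From now on $Q:=Q_\lambda$, and $d_k$ refers to $\theta=\lambda$. For $V\in\W$, let $\Lambda(V)$ be the maximum in Lemma \ref{Ground}, and let $h_V$ be the maximizer with $Q(h_V)=1$ and $h_V(0)>0$. The eigenvalue $\Lambda(V)$ is simple and the operator depends continuously on $V$, so $\Lambda(V)$ and $h_V$ are continuous in $V\in L^q$. We define two more continuous maps on $\W$:
\[
\Theta V:=\frac{|h_V|^{p-2}}{\|h_V\|_p^{p-2}}\in\W,\qquad\cm(V):=\int_\T\zeta\,V(\zeta)^q\,dm(\zeta).
\]
H\"older's inequality and Theorem \ref{ThmB} give
\begin{equation}\label{Monotone}
\Lambda(V)\le\|h_V\|_p^2=\int_\T(\Theta V)|h_V|^2\,dm\le\Lambda(\Theta V)\le\frac1\lambda .
\end{equation}

\begin{lemma}\label{Compactness}
Let $V_n\in\W$. If $\Lambda(V_n)$ and $\|h_{V_n}\|_p^2$ converge to the same limit $C>1$, then $C=1/\lambda$ and $|\cm(V_n)|\to1$.
\end{lemma}

\begin{proof}
We may pass to subsequences freely. Let $f_n:=h_{V_n}/\|h_{V_n}\|_p$, so that $Q(f_n)\to1/C$ and $\int V_n|f_n|^2\,dm\to1$. By the uniform convexity of $L^q$,
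\[
\big\|V_n-|f_n|^{p-2}\big\|_q\to0 .
\]
For every $f\in\h_\nu$ we have
\begin{equation}\label{Relations}
\int_\T V_n|f|^2\,dm\le\Lambda(V_n)Q(f),\qquad\int_\T V_nf_n\overline f\,dm=\Lambda(V_n)Q(f_n,f).
\end{equation}
Assume that $f_n\to h$ weakly in $\h_\nu$. The inclusion in $H^2$ is compact, so we may also assume convergence almost everywhere on $\T$. Then $V_n\to|h|^{p-2}$ weakly in $L^q$ and $V_nf_n\to|h|^{p-2}h$ weakly in $L^{p'}$, where $p'=p/(p-1)$. If $h\neq0$, the limit of \eqref{Relations} shows that Lemma \ref{Rigidity} applies with $\theta=\lambda$. It gives $C=|h|^{p-2}\le1$, which is false. Hence $f_n\to0$ weakly.

The integrated Hardy--Stein identity
\[
\|f\|_p^p=|f(0)|^p+\frac{p^2}4\int_\D|f|^{p-2}|f'|^2\log\frac1{|z|^2}\,dA
\]
and the bound $|f(z)|^{p-2}\le S(f)^{p/2-1}(1-|z|^2)^{\nu-1}$ yield
\[
\|f\|_p^p\le C_p\,S(f)^{p/2-1}\|f\|_{\h_\nu}^2 .
\]
So $S(f_n)$ is bounded away from zero. Let $w_n$ be a point where the maximum $S(f_n)$ is attained. Then $|w_n|\to1$, because $f_n\to0$ locally uniformly. The functions $u_n:=U_{w_n}f_n$ satisfy $|u_n(0)|^2=S(f_n)$ and $u_n'(0)=0$. We may assume that they converge, weakly and almost everywhere, to some $u\ne0$ with $u'(0)=0$.

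Use \eqref{Relations} with $U_{-w_n}f$ in place of $f$, and note that $U_{-w_n}f(0)\to0$. Passing to the limit as before, we obt\[
\int_\T|u|^{p-2}|f|^2\,dm\le\lambda C\|f\|_{\h_\nu}^2,\qquad f\in\h_\nu,
\]
with equality for $f=u$. By Lemma \ref{Rigidity} with $\theta=1$, $u$ is constant and $|u|^{p-2}=\lambda C$. Put $\mu:=|u|^p=(\lambda C)^q\le1$. Since $1+\nu>2^\nu$, we have $\mu>\lambda^q>\frac12$.

The Brezis--Lieb lemma \cite{BL} gives $\|u_n-u\|_p^p\to1-\mu$. As $f_n(0)\to0$, we also have
\[
\lambda C\|u_n-u\|_{\h_\nu}^2\to1-\lambda C|u|^2=1-\mu .
\]
Theorem \ref{ThmB} now shows that $\mu^{1-\nu}(1-\mu)^\nu\le1-\mu$. Because $\mu>\frac12$, this forces $\mu=1$. Thus $C=1/\lambda$ and $u_n\to u$ in $L^p$. Consequently $(V_n^{w_n})^q\to1$ in $L^1$, and
\[
\cm(V_n)=\int_\T\varphi_{w_n}(V_n^{w_n})^q\,dm=w_n+o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{Concentration}
Let $\xi\in\T$ and $V_n\in\W$ with $\Lambda(V_n)\ge1$. If $V_n^q\,dm\to\delta_\xi$ weakly, then $(\Theta V_n)^q\,dm\to\delta_\xi$ weakly.
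\end{lemma}

\begin{proof}
Write $f_n:=h_{V_n}$. The eigenvalue equation is $\Lambda(V_n)f_n=\mathcal K(V_nf_n)$, where
\[
\mathcal KF(z):=\sum_{k\ge0}d_k\widehat F(k)z^k=\int_\T\Big(\frac1{\lambda(1-z\overline\zeta)^\nu}+1-\frac1\lambda\Big)F(\zeta)\,dm(\zeta).
\]
By Theorem \ref{ThmB} and duality, $\mathcal K$ is bounded from $L^{p'}$ to $L^p$. Let $I\subset J$ be arcs centered at $\xi$ with $m(I)\le m(J)/2$. H\"older's inequality shows that $V_nf_n\to0$ in $L^{p'}(\T\setminus I)$ and that $\int_IV_n|f_n|\,dm\le\lambda^{-1/2}m(I)^{1/p}$. The kernel of $\mathcal K$ is bounded for $z\in\T\setminus J$ and $\zeta\in I$, by a constant depending only on $J$ and $p$. Hence
\[
\limsup_{n\to\infty}\|f_n\|_{L^p(\T\setminus J)}\le C_J\,m(I)^{1/p}.
\]
Shrinking $I$, we see that $f_n\to0$ in $L^p(\T\setminus J)$. This suffices, since $\|f_n\|_p\ge1$ by \eqref{Monotone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Weighted}]
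We have to find $w$ with $\Lambda(V^w)\le1$, where
\[
\Lambda(V^w)=\max_{f\ne0}\frac{\int_\T V|f|^2\,dm}{\lambda\|f\|_{\h_\nu}^2+(1-\lambda)|\langle f,k_w\rangle_{\h_\nu}|^2}.
\]
Suppose that there is no such point. The function $w\mapsto\Lambda(V^w)$ is continuous, and testing with $f=h_V$ shows that its lower limit as $|w|\to1$ is at least $\Lambda(V)>1$. So there is $\delta>0$ such that $\Lambda(V^w)\ge1+\delta$ for all $w\in\D$.

Lemma \ref{Compactness} and \eqref{Monotone} have two consequences. First,
\[
\beta:=\sup\{\Lambda(W):W\in\W,\ \cm(W)=0\}<\frac1\lambda .
\]
Second, there is $\varepsilon>0$ such that $\Lambda(\Theta W)\ge\Lambda(W)+\varepsilon$ whenever $1+\delta\le\Lambda(W)\le\beta$. Fix an integer $N>1/(\lambda\varepsilon)$. Then $\Lambda(\Theta^NV^w)>\beta$ for every $w$, so the continuous function
\[
\Psi(w):=\cm(\Theta^NV^w)
\]
has no zeros in $\D$.

We finish with a degree argument in the manner of Hersch \cite{Hersch}. The measure $(V^w)^q\,dm$ is the image of $V^q\,dm$ under $\varphi_{-w}$, so it tends to $\delta_{-\xi}$ as $w\to\xi\in\T$. Applying Lemma \ref{Concentration} $N$ times, we find that $\Psi$ extends continuously to $\overline\D$ with $\Psi(\xi)=-\xi$ on $\T$. Such a function has a zero in $\D$, and this is a contradiction.
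\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For $f\ne0$, apply Theorem \ref{Weighted} to $V=|f|^{p-2}/\|f\|_p^{p-2}$. This gives
\[
\|f\|_p^2\le Q(U_wf)\le\lambda\|f\|_{\h_\nu}^2+(1-\lambda)S(f),
\]
which is \eqref{MainDisp}. If equality holds, then $U_wf$ satisfies the assumptions of Lemma \ref{Rigidity} with $\theta=\lambda$ and $C=\|f\|_p^{p-2}$. So $U_wf$ is constant and $f$ is a multiple of $k_w$. Conversely, every $f\in\M$ gives equality.

Finally, take $f(z)=1+\varepsilon z^2$ with $0<\varepsilon\le\nu/2$. Since $(1+\varepsilon x)^2(1-x)^\nu\le1$ on $[0,1]$, we have $S(f)=1$. Thus
\[
\dist(f,\M)^2=\|f\|_{\h_\nu}^2-1=\frac{\varepsilon^2}{\nu\lambda},\qquad\|f\|_p^2=1+\frac{\varepsilon^2}\nu+O(\varepsilon^4).
\]
Letting $\varepsilon\to0$ in \eqref{Stability}, we get $c\le1-\lambda=\frac12-\frac1p$.
\end{proof}

The limit $p\to2$ gives the optimal stability constant for a logarithmic Sobolev inequality in $H^2$.

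\begin{coro}
If $f(z)=\sum a_nz^n$ is a polynomial with $\|f\|_2=1$, then
\[
\sum_{n\ge1}|a_n|^2\sum_{j=1}^n\frac1j-\int_\T|f|^2\log|f|^2\,dm\ge\frac12\Big(1-\max_{w\in\D}|f(w)|^2(1-|w|^2)\Big),
\]
and the constant $\frac12$ is optimal.
\end{coro}

\begin{proof}
Divide $\|f\|_{\h_\nu}^2-\|f\|_p^2\ge\frac{1-\nu}2\dist(f,\M)^2$ by $1-\nu$ and let $\nu\to1$. For $f=(1+\varepsilon z^2)/\sqrt{1+\varepsilon^2}$, both sides equal $\varepsilon^2/2+O(\varepsilon^4)$.
\end{proof}

\section{Extension to bounded symmetric domains}\label{SecDomains}

Let $\Omega\subset\C^n$ be an irreducible bounded symmetric domain in its standard circled realization, with rank $r$ and characteristic multiplicities $a,b$. Put $\varrho:=n/r=1+b+\frac a2(r-1)$. For the unit ball we have $r=1$, and we take $a=2$ and $b=n-1$. Let $\sigma$ be the probability measure on the Shilov boundary $\Sigma$ that is invariant under the linear automorphisms of $\Omega$. We normalize the coordinates so that $|z|^2=r$ on $\Sigma$, and write $\Delta(z,w)=1-\langle z,w\rangle+\cdots$ for the Jordan triple determinant.

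We use the following standard facts; see \cite{FK}. Under the linear automorphisms, the polynomials split into irreducible spaces $\mathcal P_\m$, indexed by the partitions $m_1\ge\dots\ge m_r\ge0$. Each $\mathcal P_\m$ occurs exactly once in $L^2(\sigma)$. Let $\Pi_\m$ be the orthogonal projection onto it, and set
\[
x_j:=m_j-\frac a2(j-1),\qquad(s)_\m:=\prod_{j=1}^r\prod_{i=0}^{m_j-1}\Big(s-\frac a2(j-1)+i\Big).
\]
On $\mathcal P_\m$, the Fischer inner product is $(\varrho)_\m$ times that of $L^2(\sigma)$. The integral operator on $\Sigma$ with kernel $\Delta(z,w)^{-s}$ is
\[
K_s=\sum_\m\frac{(s)_\m}{(\varrho)_\m}\Pi_\m .
\]
The kernel $\Delta^{-\nu}$ is positive definite exactly when $\nu$ lies in the \emph{Wallach set} $\{0,\frac a2,\dots,\frac a2(r-1)\}\cup(\frac a2(r-1),\infty)$. It then defines a Hilbert space $\h_\nu(\Omega)$, on which the automorphisms of $\Omega$ act unitarily by weighted composition. Its norm is given by $\|f\|_{\h_\nu}^2=\sum\|\Pi_\m f\|_{L^2(\sigma)}^2/\gamma_\m$, where $\gamma_\m:=(\nu)_\m/(\varrho)_\m$ and only the $\m$ with $\gamma_\m\ne0$ occur.

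We also need the Pieri formula; see \cite{AZ} and \cite[Section 3]{GKP}. If $P\in\mathcal P_\m$, then $z_iP\in\bigoplus_j\mathcal P_{\m+e_j}$ and
\begin{equation}\label{Pieri}
\sum_{i=1}^n\|\Pi_{\m+e_j}(z_iP)\|_{L^2(\sigma)}^2=\pi_j\|P\|_{L^2(\sigma)}^2,\qquad\pi_j:=\prod_{k\ne j}\frac{x_j-x_k+\frac a2}{x_j-x_k}.
\end{equation}

\begin{thm}\label{Domains}
Assume that $a\le2b+2$. If $\nu\in(0,\varrho)$ belongs to the Wallach set and $p=2\varrho/\nu$, then
\[
\|f\|_{L^p(\sigma)}\le\|f\|_{\h_\nu},\qquad f\in\h_\nu(\Omega).
\]
\end{thm}

In particular, on the unit ball of $\C^n$ the inclusion $\h_{2n/p}\subset H^p$ is contractive for every $p>2$. The hypothesis also holds for all rectangular matrix balls, for symmetric matrices, for antisymmetric matrices of odd order and for the exceptional domain of dimension $16$. The proof follows the second variation method of Frank and Lieb \cite{FL}, with subcritical exponents as in \cite{HW}.

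\begin{proof}
\emph{Step 1: boundedness.} We use Stein interpolation, as in \cite{Strichartz}. For $z,w\in\Sigma$, the polynomial $\zeta\mapsto\Delta(\zeta z,w)$ has degree at most $r$ and no zeros in $\D$, so its argument is at most $\pi r/2$ in modulus there. Hence $K_{iy}:L^1\to L^\infty$ has norm at most $e^{\pi r|y|/2}$. The norm of $K_{\varrho+iy}$ on $L^2$ is at most $\prod_{k\ge1}(1+y^2/k^2)^{r/2}\le e^{\pi r|y|/2}$. Interpolate the operators with kernels $\Delta(tz,w)^{-s}$ and let $t\to1^-$. It follows that $K:=K_\nu$ is bounded from $L^{p'}$ to $L^p$. Equivalently, $\h_\nu$ embeds boundedly in $L^p(\sigma)$. Since $\gamma_\m\to0$, it embeds compactly in $L^2(\sigma)$, and hence in $L^s(\sigma)$ for $2<s<p$.

\emph{Step 2: two spectral bounds.} We claim that for $F\in L^{p'}(\sigma)$,
\begin{align}
\sum_i\|K(z_iF)\|_{\h_\nu}^2&\ge\frac{r\nu}\varrho\|KF\|_{\h_\nu}^2,\label{Up}\\
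\sum_i\|K(\overline{z_i}F)\|_{\h_\nu}^2&\ge\frac1{\nu+1}\|KF-KF(0)\|_{\h_\nu}^2 .\label{Down}
\end{align}
The left-hand sides are invariant nonnegative forms, and each $\mathcal P_\m$ has multiplicity one. By density, it is therefore enough to consider $F\in\mathcal P_\m$ with $\gamma_\m>0$.

By \eqref{Pieri} and $\sum\pi_j=r$, the left-hand side of \eqref{Up} equals $\|KF\|_{\h_\nu}^2$ times
\[
\sum_j\pi_j\frac{\nu+x_j}{\varrho+x_j}=r-(\varrho-\nu)\sum_j\frac{\pi_j}{\varrho+x_j}.
\]
Expansion in partial fractions gives
\[
\sum_j\frac{\pi_j}{\varrho+x_j}=\frac2a\Big(1-\prod_k\Big(1-\frac{a/2}{\varrho+x_k}\Big)\Big).
\]
As $\varrho+x_k\ge1+b\ge a/2$, each factor is nonnegative and increases with $m_k$. So this sum is largest for $\m=0$, where it equals $r/\varrho$. This proves \eqref{Up}.

For the Fischer inner product, multiplication by $z_i$ is adjoint to $\partial_i$. Hence
\[
K(\overline{z_i}F)=\sum_{j:\,m_j\geq1}\frac{\Pi_{\m-e_j}\partial_i(KF)}{\nu+x_j-1}.
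\]
Euler's identity says that $\sum_i\|\partial_iP\|^2=|\m|\|P\|^2$ in the Fischer norm for $P\in\mathcal P_\m$, and the squared $\h_\nu$-norm on $\mathcal P_\m$ is the squared Fischer norm divided by $(\nu)_\m$. For $\m\neq0$, the left-hand side of \eqref{Down} is thus at least $|\m|(\nu+m_1-1)^{-1}\|KF\|_{\h_\nu}^2$, and \eqref{Down} follows.

\emph{Step 3: subcritical maximizers.} Fix $s=2\kappa\in(2,p)$, and let $f$ maximize $\int|f|^s\,d\sigma$ subject to $\|f\|_{\h_\nu}=1$. Call the maximum $M$, and put $F:=|f|^{s-2}f/M$ and $d\mu:=|f|^s\,d\sigma/M$. The first variation gives $KF=f$.

Acting on $f$ by an automorphism that sends $0$ to $w$ changes the integral into
\[
\int_\Sigma|f(z)|^s\Big(\frac{\Delta(w,w)}{|\Delta(z,w)|^2}\Big)^{\varrho(1-s/p)}d\sigma(z).
\]
This is maximal at $w=0$, so $\int z_i\,d\mu=0$ for all $i$.

The second variation shows that $E(\eta/f)\le\|\eta\|_{\h_\nu}^2$ whenever $\eta\perp f$, where $E$ is the real quadratic form
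\[
E(\phi):=\int_\Sigma\big(|\phi|^2+(s-2)(\re\phi)^2\big)\,d\mu .
\]
Let $\psi$ be $z_i$ or $\sqrt{-1}\,z_i$, and take $\eta=K\big((\kappa\psi+(\kappa-1)\overline\psi)F\big)$. Then $\eta\perp f$ and $\|\eta\|_{\h_\nu}^2=E(\eta/f,\psi)$. The Cauchy--Schwarz inequality for $E$ gives $\|\eta\|_{\h_\nu}^2\le E(\psi)$. Adding these $2n$ inequalities, we get
\[
\kappa^2\sum_i\|K(z_iF)\|_{\h_\nu}^2+(\kappa-1)^2\sum_i\|K(\overline{z_i}F)\|_{\h_\nu}^2\le\kappa r .
\]
By \eqref{Up} and \eqref{Down},
\[
\frac{(\kappa-1)^2}{\nu+1}\|f-f(0)\|_{\h_\nu}^2\le\kappa r\Big(1-\frac sp\Big).
\]
Thus $\|f-f(0)\|_{\h_\nu}\to0$ as $s\to p$. By Step 1, the norm of the inclusion $\h_\nu\subset L^s(\sigma)$ tends to $1$ as $s\to p$, and the theorem follows.
\end{proof}

The domains left out are those of tube type with $a\ge3$. For them \eqref{Up} fails, and I do not know whether the theorem holds. For the Lie ball in $\C^{d+1}$ and $\nu=\frac{d-1}2$, the statement corresponds under the Cayley transform to the conjectured sharp Strichartz inequality for the half-wave equation. Theorem \ref{Domains} covers only $d=2,3$, which are due to Foschi \cite{Foschi}.

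\section{A remainder term for the Riesz projection}\label{SecRiesz}

We return to the disk. Let $P_+F:=\sum_{k\ge0}\widehat F(k)z^k$ be the Riesz projection. In \cite{Llinares}, Theorem \ref{ThmA} is used to show that $P_+$ is a contraction from $L^{p'}(\T)$ to the Bergman space $\h_{p/2}$. The conjecture of \cite{BOSZ} that it is a contraction into $H^{4/p}$ has since been proved by Fu and Li \cite{FuLi}. As $\|\cdot\|_{\h_{p/2}}\le\|\cdot\|_{D_{2/p}}$, Theorem \ref{Weighted} strengthens the Bergman space estimate in another direction.

\begin{coro}
Let $p>2$, $F\in L^{p'}(\T)$ and $\Phi(z):=\sum_{k\ge0}c_{2/p}(k)\widehat F(k)z^k$. Then
\[
\|P_+F\|_{D_{2/p}}^2+\frac{p-2}{p+2}\dist(\Phi,\M)^2\le\|F\|_{p'}^2,
\]
where the distance is taken in $\h_{2/p}$. The constant $\frac{p-2}{p+2}$ is optimal.
\end{coro}

\begin{proof}
Assume that $\|F\|_{p'}=1$. By Theorem \ref{ThmB} and duality, $\Phi\in\h_\nu$ and $\langle\Phi,f\rangle_{\h_\nu}=\int F\overline f\,dm$. Also, $\|\Phi\|_{\h_\nu}=\|P_+F\|_{D_{2/p}}$. The weight $V=|F|^{2-p'}$ belongs to $\W$. The Cauchy--Schwarz inequality and Theorem \ref{Weighted} provide a point $w$ such that
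\[
|\langle\Phi,f\rangle_{\h_\nu}|^2\le\int_\T V|f|^2\,dm\le\lambda\|f\|_{\h_\nu}^2+(1-\lambda)|\langle f,k_w\rangle_{\h_\nu}|^2
\]
for all $f\in\h_\nu$. Write $\Phi=\alpha k_w+\Phi_0$ with $\Phi_0\perp k_w$, and choose $f=\alpha k_w+\Phi_0/\lambda$. We obtain $|\alpha|^2+\|\Phi_0\|_{\h_\nu}^2/\lambda\le1$. This implies the inequality, since $\|\Phi_0\|_{\h_\nu}\ge\dist(\Phi,\M)$ and $\frac1\lambda-1=\frac{p-2}{p+2}$.

For optimality, take $F=1+\varepsilon\big(\frac p2z^2+(\frac p2-1)\overline z^2\big)$ with $\varepsilon$ small. Then $\Phi=1+\lambda\varepsilon z^2$, so
\[
\dist(\Phi,\M)^2=\|\Phi\|_{\h_\nu}^2-1=\frac{\lambda\varepsilon^2}{\nu},\qquad\|F\|_{p'}^2=1+\frac{\varepsilon^2}\nu+o(\varepsilon^2).
\]
Letting $\varepsilon\to0$ shows that no constant larger than $\frac1\lambda-1$ is possible.
\end{proof}

\end{document}
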